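\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\lo}{\mathfrak l}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\RT}{\mathcal V_{\mathrm{RT}}}
\newcommand{\AH}{\mathcal V_{\mathrm{AH}}}
\DeclareMathOperator{\curl}{curl}
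\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[On the necessity of the parity condition]{On the necessity of the parity condition for angular momentum in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lorentz invariant linear boundary conditions on the $1/r$ part of a vacuum metric, admitting the Schwarzschild solution, under which the ADM angular momentum can be made a spacetime invariant by a counterterm that is regular at the Minkowski spacetime. There are exactly two maximal ones: the Regge-Teitelboim parity condition on the curvature, and the Ashtekar-Hansen condition. If no length scale may be introduced, only the parity condition remains. The obstruction is the helicity of the $1/r$ part, and it persists when the ADM spin converges. We also give an invariant definition that needs neither condition. It uses the rest frame and is necessarily not regular.
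\end{abstract}

\maketitle

\section{Introduction}

The ADM energy-momentum \cite{ADM} of an isolated system is an invariant under decay assumptions alone \cite{Bartnik, Chrusciel88}. For the angular momentum and the Beig-\'O Murchadha-Regge-Teitelboim (BORT) center of mass \cite{RT, BO}, the standard $1/r$ decay just fails to be enough (cf.\ \cite{Chrusciel87}). Two supplementary conditions have been in use since the 1970s. Regge and Teitelboim \cite{RT} require the leading term of the field to be even. Ashtekar and Hansen \cite{AH} require the leading magnetic part of the curvature to vanish.

Without such a condition the flux integrals may diverge; see \cite{Huang} and the survey \cite{CM}. Chen, Huang, Wang, and Yau \cite{CHWY} showed that they may also converge to a wrong value, even on slices of the Minkowski spacetime. These examples concern one particular formula. They leave open whether a better formula would make the supplementary conditions superfluous, and whether other conditions would serve equally well. In this paper we answer both questions for metrics with a homogeneous leading term.

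We first fix the setting. Let $\eta$ be the Minkowski metric, $x=(t,\vec x)$, $r=|\vec x|$, and $\cC=\{|t|<r\}$. The words homogeneous, even, and odd refer to Cartesian components as functions of $x\in\cC$. We write $f=O(r^a)$ if, for each $\theta<1$, $f$ is smooth on a set $\{|t|\le\theta r,\ r\ge R_\theta\}$ and satisfies $|\partial^If|\le C_{I,\theta}\,r^{a-|I|}$ there for all $I$. The Lorentz group is taken to be connected. Its Lie algebra $\lo$ consists of the Killing fields that vanish at the origin.

\begin{defi}
An \emph{end} is a Ricci flat metric
\[
g=\eta+h+O(r^{-1-\epsilon}),\qquad \epsilon>0,
\]
whose \emph{leading term} $h$ is smooth and homogeneous of degree $-1$ on $\cC$. A \emph{change of chart} is a map $\phi(x)=\Lambda x+O(r^{1-\delta})$, with $\Lambda$ a Lorentz transformation and $\delta>0$, such that $\phi^*g$ is again an end.
\end{defi}

A change of chart may move the slice $\{t=0\}$. Let $\cH$ be the space of solutions of the linearized vacuum equations on $\cC$ that are homogeneous of degree $-1$, with the $C^\infty_{\mathrm{loc}}$ topology. Its elements are exactly the leading terms of ends (Proposition~\ref{pr:exist}). Let $W=W(h)$ be the linearized curvature. Its electric and magnetic parts are
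\[
\cE_{\mu\nu}=W_{\mu\alpha\nu\beta}x^\alpha x^\beta,\qquad
\cB_{\mu\nu}={*W}_{\mu\alpha\nu\beta}x^\alpha x^\beta .
\]

\begin{defi}
A \emph{boundary condition} is a closed, Lorentz invariant, linear subspace $\cV\subset\cH$ that contains the leading term of a Schwarzschild metric of positive mass in some chart.
\end{defi}

Thus $\cV$ may restrict the curvature, the chart, or both. The chart independent forms of the two classical conditions are
\[
\RT=\{h\in\cH: W(h)\text{ is even}\},\qquad \AH=\{h\in\cH:\cB=0\}.
\]

Let $P=P(h)$ be the ADM energy-momentum. The ADM angular momentum and BORT center of mass integrals over $\Sigma_r=\{t=0,\ |\vec x|=r\}$ together form an element $M_r(g)$ of $\lo^*$, which we regard as a bivector. We will see that
\[
M_r(g)=A(h)\log r+M_{\mathrm{fp}}(g)+o(1).
\]
A shift of the origin adds a term $a\wedge P$. So the part of an angular momentum bivector $M$ that can be invariant is its \emph{spin} $P\wedge M$. When the linear momentum is zero, the spin is the mass times the angular momentum vector.

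\begin{defi}\label{de:main}
A \emph{definition of angular momentum} on $\cV$ assigns $M(g)\in\lo^*$ to each end with $h\in\cV$ and $P$ future timelike, in such a way that $M(g)-M(g')=\lim_{r\to\infty}(M_r(g)-M_r(g'))$ whenever $g$ and $g'$ have the same leading term. Equivalently,
\[
M(g)=M_{\mathrm{fp}}(g)+N(h)
\]
for an arbitrary function $N$, the \emph{counterterm}. The definition is
\begin{itemize}
\item[(1)] \emph{valid} if the spin of $\phi^*g$ is $\Lambda^*$ of the spin of $g$, whenever both ends have leading terms in $\cV$;
\item[(2)] \emph{regular} if $N(sh)=N_0+sN_1(h)+s^2N_2(h)+o(s^2)$ as $s\downarrow0$ for each $h$, where $N_2$ is a continuous quadratic map on $\cV$;
\item[(3)] \emph{scale covariant} if the spin of the end $g_\lambda(x)=g(x/\lambda)$, which is isometric to $\lambda^2g$, is $\lambda^3$ times the spin of $g$.
\end{itemize}
\end{defi}

The requirement on differences says only that $M$ varies like the Hamiltonian of \cite{RT} under variations that decay faster than $1/r$. Regularity holds for every continuous polynomial counterterm, local or not. It also holds if the ADM integrals are computed in a gauge that depends linearly and continuously on $h$.

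\begin{THM}\label{th:main}
A boundary condition $\cV$ carries a valid, regular definition of angular momentum if and only if $\cV\subset\RT$ or $\cV\subset\AH$.
\end{THM}

\begin{THM}\label{th:scale}
A boundary condition $\cV$ carries a valid, regular, scale covariant definition of angular momentum if and only if $\cV\subset\RT$.
\end{THM}

In particular, no regular correction of the ADM integrals is valid for all ends, and hence none is valid in any larger class of spacetimes. Neither classical condition can be weakened. The next theorem shows that divergence is not the reason.

\begin{THM}\label{th:finite}
Let $\cV_-$ be the boundary condition that $\cE$ is even and $\cB$ is odd. For every end with leading term in $\cV_-$, the ADM spin $P\wedge M_r$ converges in every chart. Nevertheless, $\cV_-$ carries no valid, regular definition.
\end{THM}

The last theorem shows that regularity is exactly what has to be given up.

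\begin{THM}\label{th:rest}
There is a valid, scale covariant definition of angular momentum on all of $\cH$. Its spin is $\lim_{r\to\infty}P\wedge M_r$ whenever $h$ is even.
\end{THM}

The main new statements are the ``only if'' parts. The constructions for the ``if'' parts go back to \cite{RT, BO, AH, BS}; see \cite{HT19} for parity of the curvature. We prove them because we need invariance under all changes of chart. Finite Lorentz charges without either condition were constructed by Comp\`ere-Dehouck \cite{CD} (see also \cite{PS}); they change under supertranslations. Redefinitions that decouple the Lorentz charges from supertranslations were given by Fuentealba-Henneaux-Troessaert \cite{FHT} under parity conditions, and proposed in \cite{GLNPZ} without them. Theorem~\ref{th:main} limits what any such redefinition can achieve on all of $\cH$. Mixed parities like those of $\cV_-$ appear in \cite{CD, HT18}. Chen-Wang-Yau \cite{CWY} defined an angular momentum that is finite without parity for data with an expansion free of logarithms. Theorem~\ref{th:rest} combines their use of the rest frame with gauge conditions of the type proposed by York \cite{York}.

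The idea of the proof is the following. The second variation of a valid definition is a Lorentz covariant quadratic form on linear gravitational waves with $1/r$ tails. It gives an invariant extension of the symplectic form to such waves, for which the Casimir operators of $\lo$ must be symmetric. The pseudoscalar Casimir operator fails to be symmetric, by an amount equal to the helicity that the tail carries per unit of $\log r$. On quadrupoles this is a quadratic form of signature $(2,2)$. The boosted Schwarzschild fields determine a null line, and a null line lies in exactly two null planes. These are the two classical conditions.

In Section~\ref{se:flux}, we compute how the finite part of the ADM integrals transforms. In Section~\ref{se:leading}, we describe the leading terms and construct the quadrupole waves. The obstruction is derived in Section~\ref{se:obstruction}. Theorems~\ref{th:main} and~\ref{th:scale} are proved in Section~\ref{se:two}, and Theorems~\ref{th:finite} and~\ref{th:rest} in Section~\ref{se:neither}.

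\section{ADM angular momentum and its finite part}\label{se:flux}

\subsection{Ends and changes of chart}
Let $S=x^\mu\partial_\mu$, acting on Cartesian components. Let $\cX$ be the space of vector fields $\xi$ on $\cC$ for which $S\xi$ is constant. These are the supertranslations and logarithmic translations. The only Killing fields in $\cX$ are the constant ones. We call a linearized solution \emph{flat} if its curvature vanishes.

\begin{lemma}\label{le:charts}
The flat elements of $\cH$ are the tensors $\Lie_\xi\eta$ with $\xi\in\cX$. Every change of chart has the form $\phi(x)=\Lambda(x+\xi)+O(r^{-\epsilon})$ with $\xi\in\cX$ and $\epsilon>0$.
\end{lemma}

\begin{proof}
Since $\cC$ is simply connected, a flat $h$ equals $\Lie_\xi\eta$ for some $\xi$. Then $\Lie_{S\xi}\eta=(S+1)h=0$, so $S\xi=a+Y$ with $a$ constant and $Y\in\lo$. Replace $\xi$ by $\xi-Y$. The converse is clear.

For the second statement we may assume $\Lambda=I$. The Christoffel symbols of $g$ and $g'=\phi^*g$ satisfy
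\[
\partial_\mu\partial_\nu\phi^\lambda=\Gamma'^{\kappa}_{\mu\nu}\partial_\kappa\phi^\lambda-\Gamma^\lambda_{\alpha\beta}(\phi)\,\partial_\mu\phi^\alpha\partial_\nu\phi^\beta .
\]
The right side is homogeneous of degree $-2$ up to $O(r^{-2-\epsilon})$. Integrating along rays from infinity, we find that $d(\phi-x)$ is homogeneous of degree $-1$ up to $O(r^{-1-\epsilon})$. The homogeneous part is closed, so it is $d\xi$ with $\xi\in\cX$. Then $\phi-x-\xi$ is a constant up to $O(r^{-\epsilon})$, and we absorb the constant into $\xi$.
\end{proof}

\begin{proposition}\label{pr:exist}
Every $h\in\cH$ is the leading term of an end.
\end{proposition}

\begin{proof}
Let $(\bar g_s,\pi_s)$ be the metric and momentum tensor induced by $\eta+sh$ on $\{t=0,\ r\ge1\}$. Apply the constraint map to
\[
\big(\bar g_s+w\delta,\ \pi_s+\Lie_X\delta-(\operatorname{div}X)\delta\big),
\]
with $w,X$ in the weighted H\"older space $C^{2,\alpha}_{-3/2}$. The term linear in $s$ vanishes, and the nonlinear terms decay like $r^{-4}$. So we obtain a smooth map into $C^{0,\alpha}_{-7/2}$, whose derivative in $(w,X)$ at the origin is $(-2\Delta w,\Delta X)$. This has a bounded right inverse: extend the source to $\R^3$ with integral zero and take the Newtonian potential. The implicit function theorem gives vacuum data for a small $s>0$, and interior elliptic estimates control all derivatives. After rescaling, we have vacuum data near infinity that agree with the data of $\eta+h$ up to $(O(r^{-3/2}),O(r^{-5/2}))$.

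We evolve them in wave coordinates, with initial lapse $1$ and shift $0$, as in \cite{CO}. Fix $\theta<1$ and rescale by a large factor $\lambda$. On $\{\frac{1-\theta}2\le r\le5\}$, the Cauchy data of $g(\lambda x)-\eta$ are $\lambda^{-1}$ times fixed homogeneous data, up to $O(\lambda^{-3/2})$ in every $C^k$. Let $h'$ solve $\Box h'=0$ on $\cC$ with these homogeneous data. By Cauchy stability and energy estimates, the solution exists on $\{|t|\le\theta r,\ 1\le r\le2\}$ and equals $\eta+\lambda^{-1}h'+O(\lambda^{-3/2})$ in every $C^k$. By local uniqueness, these solutions fit together to an end with leading term $h'$.

The tensors $h$ and $h'$ induce the same linearized first and second fundamental forms on $\{t=0\}$. Hence their curvatures agree there, and on $\cC$ by the Bianchi equations. By Lemma~\ref{le:charts}, $h=h'+\Lie_\xi\eta$ with $\xi\in\cX$, and we pull back by $x+\xi$.
\end{proof}

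\subsection{The flux integrals}
Expand the Einstein tensor density $\cG(g)^{\mu\nu}=\sqrt{-\det g}\,G^{\mu\nu}$ as
\[
\cG(\eta+\gamma)=\cG_1\gamma+\cG_2(\gamma,\gamma)+\cdots,
\]
with $\cG_2$ symmetric and bilinear. The operator $\cG_1$ is formally self-adjoint. For a symmetric tensor $T$ and a Killing field $Y$ of $\eta$, let $T[Y]$ be the three-form dual to $\frac1{8\pi}T^{\mu\nu}Y_\nu$. Recall \cite{AD} that there is a Poincar\'e covariant two-form $U_Y(\gamma)$, of the type $Y\partial\gamma+\gamma\,\partial Y$, with $dU_Y(\gamma)=(\cG_1\gamma)[Y]$. For a closed surface $\Sigma$ put
\[
Q_Y(\gamma;\Sigma)=\int_\Sigma U_Y(\gamma),\qquad \tau_Y(u,v)=-\cG_2(u,v)[Y].
\]
We omit $Y$ when we mean the corresponding element of $\lo^*$. Cutting off $\zeta$ and using Stokes' theorem gives $Q_Y(\Lie_\zeta\eta;\Sigma)=0$. By the Bianchi identity, $\tau_Y(u,v)$ is closed if $u$ and $v$ are linearized solutions.

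With suitable sign conventions, $Q_Y(g-\eta;\Sigma_r)$ is the ADM or BORT integral with the momentum tensor replaced by its linearization. Thus $P(a)=Q_a(h;\Sigma_1)$ for constant $a$, and
\[
M_r(g)=Q(g-\eta;\Sigma_r)+n(h)+o(1),
\]
where $n$ is a continuous quadratic map that vanishes for even $h$. We identify $\lo^*$ with bivectors so that $(a\wedge P)(Y)=P([Y,a])$, and we write $(\Lambda^*M)(Y)=M(\Lambda_*Y)$. Finally, set
\[
b(h,\xi)_{\mu\nu}=(\Lie_\xi h)_{\mu\nu}+\partial_\mu\xi^\alpha\partial_\nu\xi_\alpha,\qquad e(h,\xi)=Q(b(h,\xi);\Sigma_1),
\]
\[
c_\Lambda(h)(Y)=\int_T\tau_{\Lambda_*Y}(h,h),
\]
where $T$ is a three-chain in $\cC$ with $\partial T=\Lambda\Sigma_1-\Sigma_1$. The choice of $T$ does not matter, because $H_3(\cC)=0$.

\begin{proposition}\label{pr:transform}
For every end,
\[
Q(g-\eta;\Sigma_r)=A(h)\log r+F(g)+o(1),\qquad A_Y(h)=\int_{\Sigma_1}\iota_S\tau_Y(h,h).
\]
The map $A$ is Lorentz equivariant. If $\phi=x+\xi+O(r^{-\epsilon})$ with $\xi\in\cX$, then $\phi^*g$ has leading term $h+\Lie_\xi\eta$, and
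\begin{gather}
F(\Lambda^*g)=\Lambda^*F(g)+c_\Lambda(h),\qquad F(\phi^*g)=F(g)+e(h,\xi),\label{eq:F}\\
A(h+\Lie_\xi\eta)=A(h)+(S\xi)\wedge P .\label{eq:A}
\end{gather}
Moreover, $e(h,\xi+a)=e(h,\xi)+a\wedge P$ for constant $a$.
\end{proposition}

\begin{proof}
Let $\gamma=g-\eta$; we allow $\epsilon$ to decrease. The vacuum equations give $dU_Y(\gamma)=\tau_Y(h,h)+O(r^{-3-\epsilon})$, and the form $\tau_Y(h,h)$ is invariant under dilations. The expansion follows from Stokes' theorem. Since $Q_Y(\Lambda^*\gamma;\Sigma_r)=Q_{\Lambda_*Y}(\gamma;\Lambda\Sigma_r)$, Stokes' theorem on $rT$ gives the statements about $\Lambda$.

The form $U_Y(h)$ is closed, so its Lie derivative $U_{[a,Y]}(h)+U_Y(\Lie_ah)$ along $a$ is exact. Hence $Q(\Lie_ah;\Sigma_1)=a\wedge P$, which proves the last statement. Taylor's formula gives
\[
\phi^*g=g+\Lie_{\phi-x}\,\eta+b(h,\xi)+O(r^{-2-\epsilon}).
\]
Since $\xi(rx)=\xi(x)+(S\xi)\log r$, we have $Q(b(h,\xi);\Sigma_r)=e(h,\xi)+(S\xi)\wedge P\,\log r$. The remaining formulas follow.
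\end{proof}

From now on we absorb $n$ into the counterterm and write a definition as $M(g)=F(g)+N(h)$. This does not affect regularity.

\begin{lemma}\label{le:parity}
If $h$ is even or odd, then $A(h)=0$ and $c_\Lambda(h)=0$. If $h$ is even and $\xi$ is odd, then $e(h,\xi)=0$.
\end{lemma}

\begin{proof}
Under the respective hypotheses, the map $\alpha(x)=-x$ preserves the forms $\tau_Y(h,h)$, $\iota_S\tau_Y(h,h)$, and $U_Y(b(h,\xi))$. It maps each $\Lambda\Sigma_1$ to itself and reverses its orientation. So $A$ and $e$ vanish. Also $T+\alpha_*T$ is a cycle, so $2\int_T\tau_Y(h,h)=0$.
\end{proof}

\section{Leading terms of the curvature}\label{se:leading}

\subsection{Scalar potentials}
The material of this subsection is known in hyperbolic coordinates \cite{AH, BS, CD, GLNPZ}. Let $\rho^2=r^2-t^2$, and let $\cS$ be the space of solutions of $\Box\Phi=0$ on $\cC$ that are homogeneous of degree one. A \emph{Weyl field} is a tensor with the algebraic symmetries of a Weyl tensor that satisfies $\partial_{[\lambda}W_{\mu\nu]\alpha\beta}=0$. The dual of a Weyl field is a Weyl field.

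\begin{lemma}\label{le:potentials}
For $h\in\cH$ there are $\Phi,\Psi\in\cS$, unique up to linear functions, with $\cE=-\frac12\partial^2\Phi$ and $\cB=-\frac12\partial^2\Psi$. One can take $\Phi=h(x,x)$. The tensor $h$ is flat if and only if $\Phi$ and $\Psi$ are linear. Conversely, for $\Phi\in\cS$ the tensor
\[
h_\Phi=-\Phi\,\partial^2\log\rho=\Phi\rho^{-2}(2\,d\rho^2-\eta)
\]
lies in $\cH$ and has potentials $(\Phi,0)$.
\end{lemma}

\begin{proof}
For fixed $\nu$, the two-form ${*W}_{\mu\alpha\nu\beta}x^\beta$ is closed and invariant under dilations. So its contraction with $S$ is closed. Since $\cB$ is symmetric, it follows that $\cB=-\frac12\partial^2\Psi$ for some $\Psi$. Since $\cB$ is trace free and $\cB(x,\cdot)=0$, we have $\Box\Psi=0$, and $(S-1)\Psi$ is a constant, which we remove. Contracting the formula for the linearized curvature with $x^\alpha x^\beta$ and using $Sh=-h$ gives $\cE=-\frac12\partial^2(h(x,x))$. As $x$ is not null, $\cE$ and $\cB$ determine $W$.

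Up to a tensor $\Lie_\zeta\eta$, $h_\Phi$ is the symmetric product of $d\Phi$ and $d\log\rho$. By the Gauss equation, its curvature is a multiple of the Kulkarni-Nomizu product of $H_1=\partial^2\Phi$ and $H_2=\rho^{-2}(\eta-2\,d\rho^2)$. We have $\operatorname{tr}H_1=0$ and $H_1(x,\cdot)=0$. So the Ricci contraction $H_1\operatorname{tr}H_2+H_2\operatorname{tr}H_1-H_1H_2-H_2H_1$ vanishes. The components $W(x,v_1,v_2,v_3)$ with $v_i\perp x$ also vanish, which means $\cB=0$. Finally $h_\Phi(x,x)=\Phi$.
\end{proof}

We write $\Phi=\Phi^++\Phi^-$, $\Psi=\Psi^++\Psi^-$, and $\cS=\cS^+\oplus\cS^-$ for the splitting into even and odd parts. Modulo linear functions, $\RT$ is given by $\Phi^-=\Psi^-=0$, and $\AH$ by $\Psi^+=\Psi^-=0$.

Let $\tilde x=\vec x/r$. For a spherical harmonic $f(\tilde x)$ of degree $\ell$, let $[f]_0$ and $[f]_1$ be the elements of $\cS$ with Cauchy data $(rf,0)$ and $(0,f)$. Their parities are $(-1)^\ell$ and $(-1)^{\ell+1}$. Hence each of $\cS^\pm$ contains exactly one copy $\cS^\pm_\ell$ of the representation of $SO(3)$ of degree $\ell$. The linear functions form $\cS_0^-\oplus\cS_1^-$. The Schwarzschild term $\frac{2m}r(dt^2+d\vec x^{\,2})$ has potentials $(2m[1]_0,0)$.

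\begin{lemma}\label{le:ladder}
\begin{itemize}
\item[(a)] For either sign, an $\lo$-invariant subspace of the algebraic sum $\bigoplus_\ell\cS_\ell^\pm$ that contains a nonlinear function contains $\cS_2^\pm$.
\item[(b)] The closed invariant subspace generated by $\cS_0^+$ is $\cS^+$.
\item[(c)] A continuous equivariant linear map from $\cS$ to a finite dimensional representation depends only on the components in $\cS_0^+\oplus\cS_1^+$.
\end{itemize}
\end{lemma}

\begin{proof}
The boost $K=x^i\partial_t+t\partial_i$ sends Cauchy data $(u_0,u_1)$ to $(x^iu_1,\ x^i\Delta u_0+\partial_iu_0)$. Write $\tilde x^if=f_++f_-$ with $f_\pm$ of degree $\ell\pm1$. Then $\partial_i(rf)=(1-\ell)f_++(\ell+2)f_-$, and so
\[
K[f]_1=[f_+]_0+[f_-]_0,\qquad K[f]_0=(1-\ell)(\ell+3)[f_+]_1+(2-\ell)(\ell+2)[f_-]_1 .
\]
Thus boosts lead from each $\cS_\ell^\pm$ to the neighboring degrees, except from $\cS_1^-$ to $\cS_2^-$ and from $\cS_2^+$ to $\cS_1^+$. This proves (a) and (b). In (c), the kernel contains $\cS_\ell^\pm$ for all large $\ell$, and we descend.
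\end{proof}

\subsection{Quadrupole waves}
On $\R^3$, let $\Pi$ be the projection onto transverse trace free (TT) tensors, and let $(\curl T)_{ij}=\epsilon_{iab}\partial_aT_{bj}$. On TT tensors, $\curl$ is formally self-adjoint and $\curl^2=-\Delta$. Both $\DD=\Delta^2\Pi$ and $\KK=-\Delta\curl\Pi$ are differential operators. Indeed, with $\Theta_{ij}=\delta_{ij}\Delta-\partial_i\partial_j$,
\[
(\DD T)_{ij}=(\Theta_{ia}\Theta_{jb}-\tfrac12\Theta_{ij}\Theta_{ab})T_{ab},\quad
(\KK T)_{ij}=-\tfrac12(\epsilon_{iab}\Theta_{jc}+\epsilon_{jab}\Theta_{ic})\partial_aT_{bc}.
\]
They satisfy $\curl\KK=\DD$ and $\curl\DD=-\KK\Delta$.

Fix smooth radial functions $f_1,f_2$ equal to $r^3$ and $r^2\log r$ for $r\ge1$. For complex, symmetric, trace free $3\times3$ matrices $p,q$, let $\psi=\psi_{p,q}$ be the TT solution of
\[
\partial_t\psi=i\curl\psi,\qquad \psi|_{t=0}=\DD(f_1p)+\KK(f_2q).
\]
Then $\Box\psi=0$. So $\re\psi$, with time components zero, is a smooth solution of the linearized vacuum equations on all of $\R^{3,1}$. On $\{r>|t|+1\}$, $\psi$ agrees with a solution $\psi_\infty$ on $\cC$ that is homogeneous of degree $-1$. Put $h_{p,q}=\re\psi_\infty\in\cH$.

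For any TT solution of $\partial_t\psi=i\curl\psi$, the electric and magnetic parts of $W(\re\psi)$ relative to $\partial_t$ are, up to sign, the real and imaginary parts of $\frac12\partial_t^2\psi$. We fix the sign of $*$ so that
\begin{equation}\label{eq:dual}
*W(\re\psi)=W(\im\psi).
\end{equation}

\begin{lemma}\label{le:quad}
The potentials of $h_{p,q}$ are given by
\[
\Phi+i\Psi=18\,[p(\tilde x,\tilde x)]_0+12\,i\,[q(\tilde x,\tilde x)]_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and Lemma~\ref{le:potentials}, $\Phi+i\Psi=\psi_\infty(\vec x,\vec x)$. Let $f$ be radial. By rotation equivariance, $\KK(fp)(\vec x,\vec x)$ is a radial multiple of $p(\vec x,\vec x)$. It is also odd, so it vanishes. Expanding $\DD$ gives
\begin{align*}
\frac{\DD(r^ap)(\vec x,\vec x)}{r^{a-4}p(\vec x,\vec x)}
&=a(a-2)\Big[(a+1)\big(a-3-\tfrac32(a-4)\big)+\tfrac12(a-2)(a-3)\Big]\\
&=6a(a-2).
\end{align*}
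The value at $a=3$ is $18$, and the derivative at $a=2$ is $12$. Since $\partial_t\psi=i\DD(f_2q)-i\KK(\Delta f_1\,p)$ at $t=0$, we obtain the stated Cauchy data.
\end{proof}

Let $\cV$ be a boundary condition. The pairs $(p,q)$ with $W(h_{p,q})\in W(\cV)$ form a rotation invariant real vector space. The real symmetric trace free matrices $\mathrm{Sym}_0$ are an absolutely irreducible representation of $SO(3)$. So this space is $\mathrm{Sym}_0\otimes_\R L$ for a real subspace $L=L(\cV)$ of $\mathbb C^2=\{(z_1,z_2)\}$.

\begin{proposition}\label{pr:L}
We have $(1,0)\in L$. If $z_2=0$ on $L$, then $\cV\subset\RT$. If $\im z_1=\re z_2=0$ on $L$, then $\cV\subset\AH$.
\end{proposition}

\begin{proof}
Since $\cV$ is closed, it is preserved by $\lo$ and by the projections onto the isotypic components for $SO(3)$. By Lemmas~\ref{le:potentials} and~\ref{le:quad}, each element of degree $\ell=2$ has the curvature of some $h_{p,q}$. Its potentials $\Phi^+,\Psi^+,\Phi^-,\Psi^-$ correspond to $\re p,\im p,\im q,\re q$, respectively.

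Average the Schwarzschild term at rest over rotations, apply two infinitesimal boosts, and project to degree two. By the formulas in the proof of Lemma~\ref{le:ladder}, this gives $(1,0)\in L$. Suppose next that one of $\Psi^+,\Phi^-,\Psi^-$ is nonlinear for some $h\in\cV$. Then it is nonlinear for some isotypic component of $h$. By Lemma~\ref{le:ladder}(a), it is nonlinear for an element of $\cV$ of degree two. So the corresponding function $\im z_1$, $\im z_2$, or $\re z_2$ is not zero on $L$.
\end{proof}

Let $D=S+1$, which preserves TT solutions, and define
\[
\langle\psi',\psi\rangle=\int_{t=0}\overline{\psi'}\cdot\curl\psi
\]
when one of the two fields has compact support on $\{t=0\}$. This form is Hermitian. The operator $D$ is skew for it, because $\langle D\psi',\psi\rangle+\langle\psi',D\psi\rangle$ is the integral of the divergence $(S+3)(\overline{\psi'}\cdot\curl\psi)$. Note that $D\psi_{p,q}$ vanishes on $\{r>|t|+1\}$. A rotation field $Y$ acts on matrices by a real skew map, and $\Lie_Y\psi_{p,q}=\psi_{Yp,Yq}$.

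\begin{proposition}\label{pr:helicity}
For $\psi=\psi_{p,q}$ and a rotation field $Y$,
\[
\re\langle\psi,D\psi\rangle=\tfrac{1152\pi}5\re(\bar p\cdot q),\qquad
\im\langle\Lie_Y\psi,D\psi\rangle=\tfrac{1152\pi}5\im(Y\bar p\cdot q).
\]
\end{proposition}

\begin{proof}
At $t=0$ we have $D\psi=\DD(k_1p)+\KK(k_2q)$, where $k_1=(S-3)f_1$ and $k_2=(S-2)f_2-r^2$ have compact support. The terms with $\DD$ are even and those with $\KK$ are odd. Hence
\[
\langle\psi_{p',q'},D\psi\rangle=\int\DD(f_1\bar p')\cdot\DD(k_2q)+\int\DD(f_2\bar q')\cdot\DD(k_1p).
\]
Cut off $f_1,f_2$ far away and apply Plancherel's theorem. On the five dimensional space $\mathrm{Sym}_0$, the symbol of $\Pi$ is a projection of rank two, so its average over directions is $\frac25$. The right side therefore equals $\frac25(I_1\,\bar p'\cdot q+I_2\,\bar q'\cdot p)$, where
\[
I_1=\int\Delta^2f_1\,(S+2)\Delta^2f_2,\qquad I_2=\int\Delta^2f_2\,(S+1)\Delta^2f_1 .
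\]
For $r\ge1$ we have $\Delta^2f_1=24/r$ and $\Delta^2f_2=6/r^2$. So
\[
I_1+I_2=\int(S+3)(\Delta^2f_1\,\Delta^2f_2)=576\pi .
\]
Now take $(p',q')=(p,q)$ and $(p',q')=(Yp,Yq)$.
\end{proof}

\begin{remark}
Up to a factor, $\langle\psi,\psi\rangle$ is the helicity of a linear gravitational wave (cf.\ \cite{AAB}). For a wave with a $1/r$ tail, $2\re\langle\psi,D\psi\rangle$ is the coefficient of $\log r$ in the helicity of the ball of radius $r$.
\end{remark}

\section{The helicity obstruction}\label{se:obstruction}

\begin{theorem}\label{th:obstruction}
If $\cV$ carries a valid, regular definition, then $\re(\bar z_1z_2)=0$ on $L(\cV)$.
\end{theorem}

Let $\cU$ be the space of smooth linearized vacuum solutions $u$ on $\R^{3,1}$ that agree with an element $u_\infty\in\cV$ on $\{r>|t|+R\}$ for some $R$. Let $\cU_0$ be the subspace where $u_\infty=0$. Both spaces are Lorentz invariant. By Stokes' theorem, $P(u_\infty)=0$. The first lemma lets us pass from timelike $P$ to $P=0$.

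\begin{lemma}\label{le:zero}
Let $d:\cV\to\lo^*$ be continuous, with $P(h)\wedge d(h)=0$ whenever $P(h)$ is future timelike. Then $d(h)=0$ whenever $P(h)=0$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $h+sh_1$, where $h_1\in\cV$ is a boosted Schwarzschild term. Divide by $s$ and let $s\downarrow0$. Then $P(h_1)\wedge d(h)=0$, and the vectors $P(h_1)$ span $\R^{3,1}$.
\end{proof}

Let $\chi(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For any smooth linearized solution $u$ on $\R^{3,1}$ and $v\in\cU_0$, the symplectic product is
\[
\Omega(u,v)=\int_{\R^{3,1}}u\cdot\cG_1(\chi v).
\]
The following properties are standard (cf.\ \cite{HW}). We include proofs because $u$ need not decay.

\begin{lemma}\label{le:omega}
\begin{itemize}
\item[(a)] $\Omega(\Lie_Yu,v)=-\Omega(u,\Lie_Yv)$ for $Y\in\lo$, and $\Omega(u,v)=0$ if $u$ or $v$ is flat.
\item[(b)] $\Omega(\re\psi',\re\psi)=-\frac12\im\langle\psi',\psi\rangle$ for TT solutions of $\partial_t\psi=i\curl\psi$, if $\psi|_{t=0}$ has compact support.
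\item[(c)] $\int_{t=0}\tau_Y(u,v)=\kappa\,\Omega(u,\Lie_Yv)$ for a universal constant $\kappa\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cG_1u=0$, we may change $\chi v$ by a tensor of compact support. Replacing $\chi$ by $\chi\circ\Lambda$ is such a change, so $\Omega$ is Lorentz invariant. A flat $v$ is $\Lie_\zeta\eta$ with $\zeta=0$ on some $\{r>|t|+R\}$, and we may replace $\chi v$ by $\Lie_{\chi\zeta}\eta$. For flat $u$, use that $\cG_1(\chi v)$ is divergence free and has compact support. This proves (a).

For TT solutions, $\cG_1(\chi v)=-\frac12\Box(\chi v)$, which gives $\Omega(u,v)=\frac12\int_{t=0}(u\cdot\partial_tv-\partial_tu\cdot v)$. This is (b).

The Bianchi identity says that $\int\cG(g)\cdot\Lie_Zg=0$ for $Z$ of compact support. Polarizing its quadratic part and using $\cG_1u=0$, we get
\[
2\int\cG_2(u,w)\cdot\Lie_Z\eta+\int\cG_1w\cdot\Lie_Zu=0
\]
whenever the supports of $w$ and $Z$ have compact intersection. Take $w=\chi v$ and $Z=(1-\chi(t-2))Y$. Since $\tau_Y(u,v)$ is closed, the result is $4\int_{t=0}\cG_2(u,v)^{0\nu}Y_\nu=\Omega(\Lie_Yu,v)$. This proves (c).
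\end{proof}

The complexification of $\lo$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and conjugation exchanges the two factors. Let $C,\bar C$ be their Casimir elements, with eigenvalue $j(j+1)$ in spin $j$. Then $C_1=2(C+\bar C)$ and $C_2=\frac i2(C-\bar C)$ are real, invariant, symmetric quadratic expressions in the operators $\Lie_Y$. We write $C_1=\sum_k\Lie_{Y_k}\Lie_{Y^k}$, where $Y_k$ and $Y^k$ are dual bases for a multiple of the Killing form.

\begin{lemma}\label{le:casimir}
For every Weyl field, and with a universal sign,
\[
C_1W=\big((S+3)^2+3\big)W,\qquad C_2W=\pm(S+3)\,{*W}.
\]
\end{lemma}

\begin{proof}
The Taylor polynomials of a Weyl field at any point are Weyl fields. So it suffices to consider homogeneous polynomials of degree $n$. The $n$-th derivative of the Weyl spinor is symmetric in its $n+4$ unprimed and in its $n$ primed indices \cite[\S5.10]{PR}. Hence one eigenspace of $*$ has spins $(\frac n2+2,\frac n2)$, and the other has the opposite pair. With $\nu=n+3$, we have $C=\frac14(\nu+1)(\nu+3)$ and $\bar C=\frac14(\nu-1)(\nu-3)$ on the first. So $C_1=\nu^2+3$ on both, while $C_2=i\nu$ on the first and $C_2=-i\nu$ on the second. The eigenvalues of $*$ are $\pm i$.
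\end{proof}

\begin{proposition}\label{pr:form}
Suppose $\cV$ carries a valid, regular definition. Then there is a bilinear form $\beta$ on $\cU$ for which every $\Lie_Y$, $Y\in\lo$, is skew, which vanishes when either argument is flat, and which satisfies
\begin{equation}\label{eq:beta}
\beta(u,v)=-\beta(v,u)=\kappa\,\Omega(u,C_1v)\qquad\text{for }u\in\cU,\ v\in\cU_0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\Lambda$, and fix $\xi\in\cX$ with $\Lie_\xi\eta\in\cV$. Let $h\in\cV$ have future timelike $P(h)$. By Proposition~\ref{pr:exist}, there is an end with leading term $sh$ for each $s>0$. Apply validity to the changes of chart $\Lambda x$ and $x+s\xi$, use \eqref{eq:F}, and expand in $s$. We find that
\begin{equation}\label{eq:defects}
c_\Lambda(h)+N_2(\Lambda^*h)-\Lambda^*N_2(h)\quad\text{and}\quad e(h,\xi)+N_2(h+\Lie_\xi\eta)-N_2(h)
\end{equation}
have zero exterior product with $\Lambda^*P(h)$ and with $P(h)$, respectively. By Lemma~\ref{le:zero}, both expressions in \eqref{eq:defects} vanish for all $h\in\cV$ with $P(h)=0$.

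For $u\in\cU$ define
\[
F_Y(u)=\int_{t=0,\ |\vec x|\le r}\tau_Y(u,u)-A_Y(u_\infty)\log r,\qquad \cM(u)=F(u)+N_2(u_\infty).
\]
The first expression is independent of $r$ for large $r$. Stokes' theorem gives $F(\Lambda^*u)=\Lambda^*F(u)+c_\Lambda(u_\infty)$. Hence $\cM(\Lambda^*u)=\Lambda^*\cM(u)$.

Let $w\in\cU$ be flat. Then $w=\Lie_\zeta\eta$. After subtracting a Killing field, we may assume by Lemma~\ref{le:charts} that $\zeta$ agrees with some $\xi\in\cX$ on $\{r>|t|+R\}$. The coefficient of $s^2$ in $\cG\big((x+s\zeta)^*(\eta+su)\big)$ can be computed in two ways, which gives
\[
\cG_2(u+w,u+w)+\cG_1b(u,\zeta)=\cG_2(u,u).
\]
So $\tau_Y(u+w,u+w)=\tau_Y(u,u)+dU_Y(b(u,\zeta))$, and $F(u+w)=F(u)+e(u_\infty,\xi)$. Hence $\cM(u+w)=\cM(u)$.

Now polarize the quadratic map $\cM$ and set
\[
\beta(u,v)=\sum_k\cM_{Y_k}(u,\Lie_{Y^k}v).
\]
This form is Lorentz invariant and vanishes when either argument is flat. For fixed $R$ it is continuous in the $C^\infty_{\mathrm{loc}}$ topology, since $N_2$ is continuous. We may therefore differentiate in $\Lambda$, and each $\Lie_Y$ is skew. If $v\in\cU_0$, then $\cM_Y(u,v)=\int_{t=0}\tau_Y(u,v)$. By Lemma~\ref{le:omega}, $\beta(u,v)=\kappa\,\Omega(u,C_1v)$ and
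\[
\beta(v,u)=\kappa\sum_k\Omega(\Lie_{Y^k}u,\Lie_{Y_k}v)=-\kappa\,\Omega(u,C_1v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:obstruction}]
Let $(p,q)\in\mathrm{Sym}_0\otimes L$ and $\psi=\psi_{p,q}$. Choose $\xi\in\cX$ with $h_{p,q}+\Lie_\xi\eta\in\cV$, and let $\zeta=\chi(r-\sqrt{1+t^2})\,\xi$. Put
\[
u=\re\psi+\Lie_\zeta\eta\in\cU,\qquad v=\re(iD\psi)\in\cU_0 .
\]
Note that $W(Dw)=(S+3)W(w)$ for every $w$. By \eqref{eq:dual} and Lemma~\ref{le:casimir}, $C_2u$ equals $\pm v$ up to a flat element of $\cU$. Since the operators $\Lie_Y$ are skew for $\beta$, we have $\beta(C_2u,u)=\beta(u,C_2u)$. That is, $\beta(v,u)=\beta(u,v)$. Comparing with \eqref{eq:beta}, we conclude that $\Omega(u,C_1v)=0$.

By Lemma~\ref{le:casimir} again, $C_1v-(D^2+3)v$ is a flat element of $\cU_0$. Lemma~\ref{le:omega} now gives
\[
\re\langle\psi,D^3\psi\rangle+3\re\langle\psi,D\psi\rangle=0 .
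\]
The first term equals $-\re\langle D\psi,D(D\psi)\rangle$. It vanishes because $D\psi$ has compact support on $\{t=0\}$ and $D$ is skew. By Proposition~\ref{pr:helicity}, $\re(\bar p\cdot q)=0$.
\end{proof}

\section{The Regge-Teitelboim and Ashtekar-Hansen conditions}\label{se:two}

For flat $h\in\cH$, let $\xi(h)\in\cX$ be the unique solution of $\Lie_\xi\eta=h$ with mean zero on $\Sigma_1$. It is linear in $h$, and continuous by the open mapping theorem.

\begin{proposition}\label{pr:RT}
$\RT$ carries a valid, regular, scale covariant definition, which equals $\lim_{r\to\infty}M_r$ when $h$ is even.
\end{proposition}

\begin{proof}
The odd part $h^-$ of $h\in\RT$ is flat. Define
\[
M(g)=F\big((x-\xi(h^-))^*g\big)=F(g)+e(h,-\xi(h^-)).
\]
The counterterm is continuous and quadratic, and the new chart has an even leading term. It remains to compare two charts with even leading terms. By Lemma~\ref{le:parity}, $F$ is Lorentz equivariant on such charts. If $\Lie_\xi\eta$ is even, then $\xi$ is odd up to a constant $a$, and $e(h,\xi)=a\wedge P$. By Lemma~\ref{le:charts}, the definition is valid. Finally, for every end,
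\begin{equation}\label{eq:scaling}
F(g_\lambda)=\lambda^2\big(F(g)-A(h)\log\lambda\big),
\end{equation}
and $A(h)=n(h)=0$ when $h$ is even.
\end{proof}

\begin{proposition}\label{pr:AH}
$\AH$ carries a valid, regular definition.
\end{proposition}

\begin{proof}
Consider first ends with leading term $h_\Phi$. Let $\hat g$ and $\mathrm{vol}$ be the metric and volume form of $\{\rho=1\}$, and let $\sigma=\Phi/\rho$. Then
\[
\eta+sh_\Phi=(1+s\sigma/\rho)\,d\rho^2+\rho^2(1-s\sigma/\rho)\,\hat g .
\]
In this metric $\{\rho=1\}$ is totally umbilic, with principal curvature a universal function of $s\sigma$. By the Codazzi equation, the coefficient of $s^2$ in $G(\partial_\rho,Y)$ is a universal multiple of $Y(\sigma^2)$. Hence $\tau_Y(h_\Phi,h_\Phi)=\kappa'\,d(\Phi^2\iota_Y\mathrm{vol})$ on $\{\rho=1\}$ for a constant $\kappa'$. Choosing the chain $T$ in $\{\rho=1\}$, we see from \eqref{eq:F} that
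\[
\hat M_Y(g)=F_Y(g)-\kappa'\int_{\Sigma_1}\Phi^2\iota_Y\mathrm{vol}
\]
is Lorentz equivariant. Both terms are also equivariant under spatial reflections.

For general $h\in\AH$, let $\Phi=h(x,x)$. Then $h-h_\Phi$ is flat, and we define $M(g)=\hat M\big((x-\xi(h-h_\Phi))^*g\big)$. The counterterm is continuous and quadratic. To prove validity, it remains to consider $\xi$ with $\Lie_\xi\eta=h_{\Phi'}-h_\Phi$. In this case $\Phi'-\Phi=2a\cdot x$ for a constant vector $a$, and up to a constant $\xi$ equals
\[
\xi_a=a\log\rho-(a\cdot x)\nabla\log\rho .
\]
The constant does not affect the spin. By \eqref{eq:F}, the change of $\hat M$ under $x+\xi_a$ has the form $d_1(a,\Phi)+d_2(a,a)$. Here $d_1,d_2$ are bilinear, continuous, and equivariant under Lorentz transformations and spatial reflections.

For timelike $a$, the bivector $d_2(a,a)$ is invariant under the rotations that fix $a$, so it is zero. Being a polynomial, it is zero for all $a$. By Lemma~\ref{le:ladder}(c), both $d_1(\cdot,\Phi)$ and $P(h_\Phi)$ depend only on the four components of $\Phi$ in $\cS_0^+\oplus\cS_1^+$. Since $\Phi\mapsto P(h_\Phi)$ is onto, $d_1(a,\Phi)$ depends only on $a$ and $P$. For timelike $P$, it is then fixed by the reflection in every direction orthogonal to $a$ and $P$. So it is a multiple of $a\wedge P$, and the spin is unchanged.
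\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency follows from Propositions~\ref{pr:RT} and~\ref{pr:AH}. Conversely, Theorem~\ref{th:obstruction} shows that
\[
\re z_1\re z_2+\im z_1\im z_2=0\quad\text{on }L.
\]
Since $(1,0)\in L$, polarization gives $\re z_2=0$ on $L$. So the product of the linear functions $\im z_1$ and $\im z_2$ vanishes on $L$, and one of them vanishes identically. By Proposition~\ref{pr:L}, $\cV\subset\AH$ in the first case and $\cV\subset\RT$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scale}]
Sufficiency is Proposition~\ref{pr:RT}. Conversely, scale covariance and \eqref{eq:scaling} give
\[
P(h)\wedge\big(N(\lambda h)-\lambda^2N(h)-\lambda^2\log\lambda\,A(h)\big)=0
\]
for future timelike $P(h)$. Letting $\lambda\downarrow0$ and using regularity, we obtain $P\wedge A=0$. By Lemma~\ref{le:zero} and \eqref{eq:A}, $A(h_{p,q})=0$ for all $(p,q)\in\mathrm{Sym}_0\otimes L$.

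Let $\psi=\psi_{p,q}$ and $u=\re\psi$, and let $Y$ be a rotation field. Counting degrees gives $d\,\iota_S\tau_Y(u,u)=2\tau_Y(u,Du)$. By Lemma~\ref{le:omega} and Proposition~\ref{pr:helicity},
\[
A_Y(h_{p,q})=2\int_{t=0}\tau_Y(u,Du)=-2\kappa\,\Omega(\Lie_Yu,Du)=\tfrac{1152\pi}5\,\kappa\im(Y\bar p\cdot q).
\]
If $\cV\not\subset\RT$, the proof of Theorem~\ref{th:main} shows that $L=\R\times i\R$. We may then take $p$ real and $q=iYp\ne0$. This gives $A_Y(h_{p,q})\ne0$, a contradiction.
\end{proof}

\section{Ends that satisfy neither condition}\label{se:neither}

\subsection{Finite spin}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By Lemma~\ref{le:quad}, $\cV_-$ contains $h_{0,q}$ for real $q\ne0$, and this tensor lies in neither $\RT$ nor $\AH$. So the second statement follows from Theorem~\ref{th:main}. Since $\cV_-$ is preserved by changes of chart, it remains to show that $P\wedge A=0$ on $\cV_-$.

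Let $\mathcal K$ be the closed invariant space of odd $h'\in\cH$ with $h'(x,x)=0$. By Lemma~\ref{le:potentials}, each $h\in\cV_-$ can be written as $h_\Phi+h'+\Lie_\xi\eta$ with $\Phi\in\cS^+$, $h'$ odd, and $h'(x,x)$ linear. Subtracting from $h'$ the flat odd tensor $h_{h'(x,x)}$, we may assume $h'\in\mathcal K$. By \eqref{eq:A} and Lemma~\ref{le:parity},
\[
A(h)=2A(h_\Phi,h')+(S\xi)\wedge P,
\]
where $A(\cdot,\cdot)$ is the polarization of $A$.

We claim that $A(h_\Phi,h')=0$. By equivariance and Lemma~\ref{le:ladder}(b), we may assume $\Phi\in\cS_0^+$. Then $A(h_\Phi,\cdot)$ is a rotation equivariant map into $\lo^*$, so we may also assume that $h'$ has degree $\ell=1$. Its potentials lie in $\cS_1^-$ and are linear. Hence $h'=\Lie_{\xi'}\eta$ with $\xi'\in\cX$, and $2x\cdot S\xi'=h'(x,x)=0$. The claim now follows from \eqref{eq:A}.
\end{proof}

\subsection{The rest frame}

\begin{proof}[Proof of Theorem~\ref{th:rest}]
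Call a chart \emph{normal} if the linear momentum is zero and
\begin{equation}\label{eq:gauge}
h_{0\mu}=0\ \text{ on }\cC,\qquad \partial_th_{jj}=0\ \text{ and }\ 2\partial_jh_{ij}=\partial_ih_{jj}\ \text{ on }\{t=0\}.
\end{equation}
To leading order, the slice is then maximal and its coordinates are harmonic.

Given an end, first apply the pure boost $\Lambda$ that makes the linear momentum zero. Adding $\Lie_\xi\eta$ to $h$ changes the linearized mean curvature $\frac12\partial_th_{jj}-\partial_jh_{0j}$ by $-\Delta\xi_0$, and it changes $\partial_jh_{ij}-\frac12\partial_ih_{jj}$ by $\Delta\xi_i$. So on $\{t=0\}$ we must solve Poisson equations whose sources are homogeneous of degree $-2$. For $\xi=\xi^{(0)}(\tilde x)+a\log r$ we have $\Delta\xi=r^{-2}(\Delta_{S^2}\xi^{(0)}+a)$. Hence there is a solution of this form, unique up to a constant. The equations $2\partial_t\xi_0=-h_{00}$ and $\partial_t\xi_i=-h_{0i}-\partial_i\xi_0$ extend it uniquely to an element of $\cX$. Thus normal charts exist. By Lemma~\ref{le:charts}, any two of them differ by a rotation, a translation, and a term $O(r^{-\epsilon})$.

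Normalize $\xi$ to have mean zero on $\Sigma_1$. Let $g^\natural$ be the resulting end, $h^\natural$ its leading term, and $m$ its ADM mass. Define $M(g)$ by
\[
\Lambda^*M(g)=F(g^\natural)+A(h^\natural)\log m .
\]
By \eqref{eq:F}, $M-F$ depends only on $h$. The right side is equivariant under rotations and changes by $a\wedge P$ under a translation, so the definition is valid. It is scale covariant by \eqref{eq:scaling}. If $h$ is even, then the sources are odd, $\xi$ is odd, and $h^\natural$ is even. Lemma~\ref{le:parity} then gives $M(g)=F(g)=\lim_{r\to\infty}M_r(g)$.
\end{proof}

\begin{remark}
The boost to the rest frame cannot be omitted. Computing $M_{\mathrm{fp}}$ in the gauge \eqref{eq:gauge}, without boosting, gives a regular definition whose spin is invariant under supertranslations. By Theorem~\ref{th:finite}, it is not valid on $\cV_-$. So there is a vacuum end of positive mass with two relatively boosted charts, both satisfying \eqref{eq:gauge}, in which the ADM spins converge but are not related by the Lorentz transformation between the charts.
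\end{remark}

\end{document}
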